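# A Short Proof that Value Iteration Is EXPTIME-Complete, Already with Four States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Value iteration solves a finite-horizon Markov decision process (MDP) by applying the Bellman recurrence once for each step of the horizon. Balaji, Kiefer, Novotný, Pérez and Shirmohammadi proved that, for a horizon given in binary, deciding whether an action is an optimal first move is EXPTIME-complete. Their proof passes through counter programs and two kinds of straight-line programs. We give a short, self-contained proof that uses none of these models. We build an MDP in which each round of value iteration performs one step of a Turing machine. The MDP has only four states, and the construction works for every discount factor.

## 1 Introduction

A Markov decision process (MDP) models repeated choice under random outcomes [11]. It has a finite set $S$ of states and a finite set $A$ of actions. A controller who plays action $a$ in state $s$ earns a reward $R(s,a)$, and the next state is drawn from a distribution $P(s,a)$. The controller wants to maximize the expected reward over $H$ steps, discounted by a factor $0<\gamma\le 1$.

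**Value iteration.** Let $v_n(s)$ be the best expected reward obtainable from $s$ in $n$ steps. Value iteration computes these numbers from $v_0=\mathbf 0$ by the recurrence

$$v_n(s)=\max_{a\in A}\ \bigl\{R(s,a)+\gamma\,P(s,a)\cdot v_{n-1}\bigr\},\tag{1}$$

where the dot is the inner product of vectors indexed by $S$. The problem ValIt asks, for $H$ in binary, whether a given action attains this maximum in a given state when $n=H$.

**Finite-horizon MDPs.** Papadimitriou and Tsitsiklis [10] proved P-completeness for polynomially bounded horizons and left binary horizons open. Balaji et al. [2] settled that case by showing that ValIt is EXPTIME-complete. Theirs is the only earlier proof we know of.

### Our Results

We reprove the theorem of [2] by a direct simulation (Theorem 1). Hardness holds with four states, for every fixed discount factor, and with a unique optimal action, so tie-breaking plays no role. The whole proof is in Sections 2–4. The only complexity-theoretic fact it uses is the EXPTIME-hardness of bounded halting for Turing machines.

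### Challenges

**No subtraction and no branching.** The weights in (1) are probabilities, so the recurrence cannot subtract. Moreover, each state takes its own maximum, whereas a machine makes one test and then updates all its data accordingly.

In [2], a machine is first translated into a counter program whose tests obey special size constraints. That program becomes a straight-line program over $\max,+,-$, in which each instruction is masked unless it is the current one. Subtraction is then eliminated, and the resulting monotone program is turned into an MDP.

### Our Techniques

$$\text{Turing machine}\ \xrightarrow{\text{Prop. 4}}\ \text{planar system}\ \xrightarrow{\text{Thm. 3}}\ \text{synchronized reachability}\ \xrightarrow{\text{Thm. 2}}\ \text{ValIt}$$

*Figure 1. The route of the proof.*

Adding the same number to all entries of a value vector does not change which actions are optimal. We use this freedom to remove both obstacles.

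For subtraction, we take transition probabilities that are small perturbations of the uniform distribution. The uniform part contributes the same amount in every state, and the perturbation can have coefficients of either sign.

For branching, we code a machine configuration by a point $z$ of the plane. The nearest integer point determines the next instruction, and these integer points are the actions of the MDP. Action $a$ receives a large bonus proportional to $\|z\|^2-\|z-a\|^2$, which is an affine function of $z$. Hence all states choose the action nearest to $z$. They also all collect the same bonus, so the bonus does not disturb the simulation.

### Significance

The simulation needs no program counter, masking gadgets or stack balancing, and it has a one-line invariant, Equation (6). It also shows that the difficulty of ValIt does not depend on having many states: the number of states in [2] grows with the input, while ours is constant.

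### Further Related Work

Several ingredients are classical.

- Simulating Turing machines by piecewise-affine maps of the plane is due to Moore [8] and to Koiran, Cosnard and Garzon [7]. Base-4 codes with gaps are used by Siegelmann and Sontag [12].
- Perturbing a uniform matrix to imitate a signed one is Turakainen's technique for probabilistic automata [13].
- Linearizing nearest-point comparisons is standard for Voronoi diagrams [5].
- Our rewards are an instance of potential-based shaping [9].
- From [2] we keep synchronized reachability [4] as an intermediate problem. Computing up to a common offset also appears there, following [1], as a way of removing subtraction.

Our contribution is to let the common offset absorb the branching as well, which makes the direct simulation possible.

Varonka and Watanabe [14] study Bellman operators as piecewise-affine maps and prove decidability results for reaching a given vector. Gaubert and Vlassopoulos [6] represent ReLU networks by two-player games, using the second player to handle negative weights.

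## 2 Markov Decision Processes and Finite-Horizon Problems

An MDP is a tuple $(S,A,P,R,\gamma)$ as in the introduction, with all numbers rational. We write $\mathbf 1$ for the all-ones vector and $e_t$ for the unit vector of a state $t$.

### 2.1 Finite-Horizon Problems

An action is *optimal in $s$ for horizon $n\ge1$* if it attains the maximum in (1). By the optimality principle [11, Chapter 4], these are exactly the actions with which an optimal $n$-step policy from $s$ can begin. The **finite-horizon reward problem**, or ValIt, takes an MDP, a state $s$, an action $a$ and a binary number $H$. It asks whether $a$ is optimal in $s$ for horizon $H$.

**Theorem 1.** *The finite-horizon reward problem is EXPTIME-complete. For every fixed rational $\gamma\in(0,1]$, it is EXPTIME-hard already for MDPs with four states.*

For the upper bound, let $M$ be the product of the denominators of all numbers $R(s,a)$ and $\gamma P(s,a)(s')$. By induction, $M^nv_n$ is an integer vector and $|v_n(s)|\le n\max|R|$. So the $H$ rounds of (1) involve numbers of exponentially many bits and take exponential time.

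For the lower bound it is convenient to start without rewards. Fix a target state $t$, and let $p_n(s)$ be the largest probability of being in $t$ after exactly $n$ steps from $s$. Then

$$p_0=e_t,\qquad p_n(s)=\max_{a\in A}\ P(s,a)\cdot p_{n-1}.\tag{2}$$

The **finite-horizon synchronized-reachability problem** asks the same question as above, with (2) in place of (1).

### 2.2 Connections Among Finite-Horizon Problems

One passes from (2) to (1) without changing the states, the transitions or the horizon.

**Theorem 2.** *Given $S,A,P$, a target $t$ and any $\gamma\in(0,1]$, put*

$$R(s,a)=\gamma\,P(s,a)(t)-e_t(s).$$

*Then (1) and (2) have the same optimal actions, in every state and for every horizon.*

*Proof.* We show by induction that $v_n=\gamma^np_n-e_t$. This holds for $n=0$. If it holds for $n-1$, then

$$R(s,a)+\gamma\,P(s,a)\cdot v_{n-1}=\gamma^n\,P(s,a)\cdot p_{n-1}-e_t(s).$$

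Since $\gamma^n>0$, the maximizing actions in (1) and (2) agree. Taking the maximum over $a$ gives the identity for $n$. ∎

## 3 Planar Systems and Their Itineraries

### 3.1 Orbits and Itineraries

A *planar system* consists of a finite nonempty set $A\subseteq\mathbb Z^2$ and an affine map $f_a:\mathbb Q^2\to\mathbb Q^2$ for each $a\in A$. An *orbit* is an infinite sequence of points $z_0=(0,0),z_1,z_2,\dots$ such that, for every $n$, the componentwise integer part $a_n=\lfloor z_n\rfloor$ satisfies

$$a_n\in A,\qquad z_n-a_n\in[0,\tfrac13]^2,\qquad z_{n+1}=f_{a_n}(z_n).$$

A system has at most one orbit. We call $a_0,a_1,\dots$ its *itinerary*.

Along an orbit, $a_n$ is the integer point nearest to $z_n$ in the Euclidean norm, with a margin:

$$\|z_n-a\|^2\ \ge\ \|z_n-a_n\|^2+\tfrac13\qquad\text{for all }a\in\mathbb Z^2\setminus\{a_n\}.\tag{3}$$

Indeed, a coordinate in which $a$ differs from $a_n$ contributes at least $4/9$ to $\|z_n-a\|^2$ and at most $1/9$ to $\|z_n-a_n\|^2$. A coordinate in which they agree contributes equally to both.

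### 3.2 Synchronized Reachability and Planar Systems

The next theorem is the core of the proof.

**Theorem 3.** *From a planar system $(A,(f_a)_{a\in A})$ one can compute in polynomial time an MDP with four states, action set $A$ and a target state, with the following property. If the system has an orbit with itinerary $a_0,a_1,\dots$, then for every $n\ge0$ and in every state, $a_n$ is the unique optimal action for synchronized reachability with horizon $n+1$.*

*Proof.* Take $S=\{1,2,3,4\}$ and $t=3$. For a point $z=(x,y)$, write

$$\widehat z=(x,y,1,0)\in\mathbb Q^S.$$

*The construction.* Let $B$ be the least positive integer that bounds, in absolute value, both coordinates of $f_a(z)$ for all $a\in A$ and all $z\in A+[0,1]^2$. Since the maps are affine, $B$ is found by evaluating them at the corners of these squares. For $s\in S$ and $a\in A$ define

$$g_{s,a}(z)=\widehat{f_a(z)}(s)+7B\,\bigl(\|z\|^2-\|z-a\|^2\bigr).\tag{4}$$

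The quadratic terms cancel, so $g_{s,a}(x,y)=\alpha x+\beta y+\kappa$ for some rationals $\alpha,\beta,\kappa$. The vector

$$d_{s,a}=(\alpha,\ \beta,\ \kappa,\ -\alpha-\beta-\kappa)$$

has sum zero and satisfies $d_{s,a}\cdot\widehat z=g_{s,a}(z)$ for all $z$. Let $D$ be the least positive integer that bounds all entries of all $d_{s,a}$ in absolute value. Put $\varepsilon=1/(4D)$ and $u=(\frac14,\frac14,\frac14,\frac14)$, and define

$$P(s,a)=u+\varepsilon\,d_{s,a}.\tag{5}$$

These are probability distributions, and they are computable in polynomial time.

*The invariant.* We prove by induction that there are numbers $c_n$ with

$$p_n=c_n\mathbf 1+\varepsilon^n\,\widehat{z_n}.\tag{6}$$

For $n=0$ take $c_0=0$, since $p_0=e_3=\widehat{(0,0)}$. Suppose that (6) holds for $n$. By (5),

$$P(s,a)\cdot p_n=c_n+\varepsilon^n\,u\cdot\widehat{z_n}+\varepsilon^{n+1}g_{s,a}(z_n).\tag{7}$$

Only the last term depends on $a$. For $a\ne a_n$, the choice of $B$ and the margin (3) give

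$$g_{s,a_n}(z_n)-g_{s,a}(z_n)\ \ge\ -2B+\tfrac{7B}{3}\ >\ 0.$$

So in every state, $a_n$ is the unique optimal action for horizon $n+1$. Substituting $a=a_n$ in (7) and using $f_{a_n}(z_n)=z_{n+1}$, we get

$$p_{n+1}(s)=\Bigl[c_n+\varepsilon^n\,u\cdot\widehat{z_n}+7B\varepsilon^{n+1}\bigl(\|z_n\|^2-\|z_n-a_n\|^2\bigr)\Bigr]+\varepsilon^{n+1}\,\widehat{z_{n+1}}(s).$$

The bracket does not depend on $s$, so we may take it as $c_{n+1}$. ∎

## 4 Main Reduction

We use deterministic Turing machines with one two-way infinite tape over $\{0,1\}$, where $0$ is the blank. The control states are $0,\dots,m-1$, and the machine starts in state $0$ on the blank tape. For a control state $q$ and a scanned symbol $b$, the instruction $\delta(q,b)$ is one of the following:

- a triple $(q',b',\mathsf{left})$ or $(q',b',\mathsf{right})$, giving the next state, the symbol to write and the head move;
- $\mathsf{halt}$, which leads to a special configuration $\bot$ that is its own successor.

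The **bounded halting problem** asks, given such a machine and a binary number $N$, whether the configuration after $N$ steps is $\bot$. This is a standard EXPTIME-hard problem. A language in EXPTIME is decided by a one-tape, two-symbol machine in time $2^{\mathrm{poly}}$. Given an input word, one adds control states that write it on the blank tape and replaces rejection by an infinite loop.

**Proposition 4.** *From a Turing machine one can compute in polynomial time a planar system and a point $h\in A$ such that the system has an orbit and, for every $n$, we have $a_n=h$ if and only if the configuration after $n$ steps is $\bot$.*

### 4.1 From Turing Machines to Planar Systems

*Proof of Proposition 4.*

**The encoding.** Consider a configuration with control state $q$ and tape $\dots w_{-2}w_{-1}w_0w_1\dots$, indexed so that the head scans $w_0$. Its *code* is the point $z=(x,y)$ with

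$$x=\sum_{k\ge0}w_{-1-k}\,4^{-k},\qquad y=2q+\sum_{k\ge0}w_k\,4^{-k}.$$

Only finitely many terms are nonzero. The code of $\bot$ is $h=(0,-1)$. Let

$$A=\bigl(\{0,1\}\times\{0,\dots,2m-1\}\bigr)\cup\{h\}.$$

Since $\sum_{k\ge1}4^{-k}=\frac13$, a configuration other than $\bot$ has

$$\lfloor z\rfloor=(w_{-1},\ 2q+w_0)\in A\setminus\{h\}\qquad\text{and}\qquad z-\lfloor z\rfloor\in[0,\tfrac13]^2.$$

The initial configuration has code $(0,0)$.

**Encoding the instructions.** Let $f_h$ be the constant map with value $h$. For $a=(i,j)\in A\setminus\{h\}$, write $j=2q+b$ with $b\in\{0,1\}$, and put

$$f_a(x,y)=\begin{cases}
\bigl(\,b'+\tfrac x4,\ \ 2q'+4(y-j)\,\bigr)&\text{if }\delta(q,b)=(q',b',\mathsf{right}),\\[4pt]
\bigl(\,4(x-i),\ \ 2q'+i+\tfrac{b'+y-j}{4}\,\bigr)&\text{if }\delta(q,b)=(q',b',\mathsf{left}),\\[4pt]
h&\text{if }\delta(q,b)=\mathsf{halt}.
\end{cases}$$

Suppose that $z=(x,y)$ is a code with $\lfloor z\rfloor=(i,j)\neq h$. Then $4(x-i)$ has base-4 digits $w_{-2}w_{-3}\dots$ and $4(y-j)$ has base-4 digits $w_1w_2\dots$, each starting in the units place.

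- After a right move, the tape reads $b'w_{-1}w_{-2}\dots$ leftwards from the cell left of the head, and $w_1w_2\dots$ rightwards from the head. This is the first line.
- After a left move, these two words are $w_{-2}w_{-3}\dots$ and $w_{-1}b'w_1w_2\dots$. This is the second line, since $i=w_{-1}$.

Thus $f_{\lfloor z\rfloor}$ maps each code $z$ to the code of the next configuration. The codes of the successive configurations therefore form an orbit, and $a_n=h$ exactly when the configuration after $n$ steps is $\bot$. ∎

*Proof of Theorem 1.* The upper bound was shown in Section 2.1. For hardness, take a machine and a bound $N$. Apply Proposition 4, then Theorem 3, then Theorem 2 with the prescribed $\gamma$. In polynomial time this yields a four-state MDP in which $a_N$ is the unique optimal action in state $1$ for horizon $H=N+1$. Hence $h$ is optimal there if and only if the machine halts within $N$ steps. ∎

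**Remark.** The maps $f_a$ above have coefficients in $\frac14\mathbb Z$ of magnitude $O(m)$. Hence $B=O(m)$ and $D=O(m^3)$, and all transition probabilities are multiples of $1/(16D)$. For fixed $\gamma$, the problem therefore stays hard when every number except $H$ is written in unary.

## 5 Conclusion

The same MDP also yields the other results of [2] on MDPs and straight-line programs. The short derivations are in the appendix and are not needed for Theorem 1.

**Theorem 5.** *The following problems are EXPTIME-complete:*

- *the finite-horizon reward and synchronized-reachability problems, already with four states, and also with two actions and unrestricted states;*
- *the finite-horizon reachability problem, already with six states;*
- *the powering problem for straight-line programs, monotone or not.*

Our MDP does not depend on $N$. It is therefore also undecidable whether a given action of a four-state MDP is optimal for some horizon.

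We do not know whether three states suffice for Theorem 1. Since we do not control the offsets $c_n$, our construction also leaves open the question from [2] of comparing $v_H(s)$ with a given threshold.

## Technical Appendix

### A Proof of Theorem 5

Each problem is solved in exponential time by direct iteration, as in Section 2.1. Hardness with four states was shown in Section 4, and the remaining cases start from the MDP built there.

**Two actions.** Let $k$ be least with $2^{k-1}\ge|A|$. Replace the choice of an action in each state by a complete binary decision tree of depth $k$. The first $k-1$ decisions move down the tree deterministically, and the last one executes the action that labels the chosen leaf. Label all leaves in the left half by $h$. Label those in the right half by the other actions, using each at least once.

Now $k$ steps of the new MDP make one step of the old one. So going left is optimal for synchronized reachability with horizon $kH$ exactly when $h$ was optimal for horizon $H$. Theorem 2 transfers this to rewards.

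**Reachability.** This problem asks whether an action is an optimal first move for visiting a goal state within $H$ steps (see [3, Chapter 10]). Take $\gamma=\frac12$, so that the rewards of Theorem 2 lie in $[-1,\frac12]$. Replace $R$ by $R'=(R+1)/3\in[0,\frac12]$. Adding a constant to all rewards and scaling them by a positive factor preserves the optimal actions.

Add two absorbing states, *goal* and *fail*. In an old state $s$, action $a$ now leads to *goal* with probability $R'(s,a)$, to *fail* with probability $\frac12-R'(s,a)$, and to an old state $s'$ with probability $\frac12P(s,a)(s')$. On the old states, the maximal probabilities of reaching *goal* within $n$ steps start at $0$ and obey (1) with rewards $R'$ and discount $\frac12$. The optimal actions are therefore the same.

**Powering.** A straight-line program is a sequence of assignments to integer variables using $\max$, $+$, $-$ and the constants $0,1$. It is monotone if it does not subtract. The powering problem gives a program, nonnegative initial values, a binary number $N$ and two variables. It asks whether the first variable is at least the second after $N$ executions of the program.

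By the remark in Section 4, the vectors $16D\,P(s,a)$ have nonnegative integer entries of polynomial magnitude. Using repeated addition and auxiliary variables, a monotone program of polynomial size computes

$$w\ \mapsto\ \Bigl(\max_{a\in A}\ 16D\,P(s,a)\cdot w\Bigr)_{s\in S}.$$

Starting from $e_t$, its $N$-fold execution produces $(16D)^Np_N$. By (6), $p_N(2)-p_N(4)$ is $\varepsilon^N$ times the second coordinate of $z_N$. That coordinate is nonnegative exactly when the machine has not halted within $N$ steps. Since EXPTIME is closed under complement, hardness follows. ∎
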